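\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LZ}{\Z[t^{\pm 1}]}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\TS}{\mathrm{TopSpin}}

\begin{document}

\title{Uniqueness of homotopy ribbon discs by cut and paste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Powell classified the homotopy ribbon discs of a knot whose group is $\Z$ or $\Z\ltimes\Z[\frac12]$, up to topological ambient isotopy rel.\ boundary. We reprove their theorem by building the required $s$-cobordism directly. The construction replaces normal invariants, surgery obstructions and the computation of $L_5$ by an elementary comparison of two bases of a hyperbolic form. It is applied twice, to pass from the trivial group to $\Z$, and then from $\Z$ to $\Z\ltimes\Z[\frac12]$.
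\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset D^4$ be a locally flat disc bounded by an oriented knot $K\subset S^3$. The boundary of its exterior $N_D$ is the zero-framed surgery $M_K$, and we write $\iota_D\colon\pi_1(M_K)\to\pi_1(N_D)$ for the map induced by the inclusion. The aim of this article is to give a simpler proof of the theorem of Conway and Powell~\cite{CP} that, for two particular groups, a surjective $\iota_D$ determines $D$.

\begin{definition}
The disc $D$ is \emph{$\Gamma$-homotopy ribbon} if $\iota_D$ is surjective and $\pi_1(N_D)\cong\Gamma$. Two such discs $D_1,D_2$ for $K$ are \emph{compatible} if $\iota_{D_2}=f\circ\iota_{D_1}$ for an isomorphism $f$, or equivalently if $\ker\iota_{D_1}=\ker\iota_{D_2}$.
\end{definition}

Throughout, $\Gamma$ is one of the groups
\[ \Z=\langle a\rangle \qquad\text{and}\qquad G:=\langle a,c\mid aca^{-1}=c^2\rangle\cong\Z\ltimes\Z[\tfrac12]. \]

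\subsection{Uniqueness of homotopy ribbon discs}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4]{CP}}]\label{thm:main}
Compatible $\Gamma$-homotopy ribbon discs for a knot $K$ are ambiently isotopic rel.\ boundary.
\end{theorem}

It can be restated in terms of the \emph{induced lagrangian}
\[P_D:=\ker\big(H_1(M_K;\LZ)\to H_1(N_D;\LZ)\big).\]

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{CP}}]\label{thm:lagrangian}
Up to ambient isotopy rel.\ boundary, a knot has at most one $\Z$-homotopy ribbon disc, and at most one $G$-homotopy ribbon disc inducing a given lagrangian.
\end{theorem}

\subsection{Aspherical fillings}

An \emph{aspherical filling} of a closed $4$-manifold $X$ is a compact aspherical $5$-manifold $W$ with $\partial W=X$ such that $\pi_1(X)\to\pi_1(W)$ is an isomorphism. An aspherical filling of $N_{D_1}\cup_{M_K}-N_{D_2}$ is an $s$-cobordism between the two exteriors, so Theorem~\ref{thm:main} will follow quickly from the next result.

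\begin{theorem}\label{thm:filling}
Every closed oriented $4$-manifold $X$ with $\pi_1(X)\cong\Gamma$ and $\chi(X)=0$ has an aspherical filling.
\end{theorem}

The proof uses that $\Gamma$ is an HNN extension of a smaller group $\rho$, namely $\rho=1$ for $\Gamma=\Z$ and $\rho=\langle c\rangle$ for $\Gamma=G$. There are three steps.
\begin{enumerate}
\item After adding copies of $S^2\times S^2$, the manifold $X$ becomes standard. It can then be cut open along $S^3$ or $S^1\times S^2$ to give a manifold $C$ with group $\rho$ (Lemma~\ref{lem:stable}).
\item The stable homeomorphism provides two hyperbolic bases of one module. Their discrepancy is a nonsingular form $Q$ (Lemma~\ref{lem:algebra}), which we realise by a $4$-manifold $V$ with group $\rho$.
\item The closed manifold $-V\cup C\cup V$ has group $\rho$ and a visible lagrangian, so it has a corresponding filling (Lemma~\ref{lem:fill}). Gluing the two copies of $V$ to each other, and undoing the stabilisation, produces $W$.
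\end{enumerate}

\subsection{Relation to earlier work}

The proof in~\cite{CP} constructs a homotopy equivalence between the exteriors, computes its normal invariant from the $4$-type of $G/TOP$, computes $L_5(\Z[\Gamma])$ using theorems of Shaneson and Ranicki, cancels the surgery obstruction, and applies Wall's odd-dimensional surgery theorem. Conway~\cite{Conway} and Davis--Hillman~\cite{DH} give more general versions of this argument, in which the information on $L_5$ comes from the Farrell--Jones conjecture. The statement of Theorem~\ref{thm:filling} also follows from the classification of Hambleton--Kreck--Teichner~\cite{HKT}, which again rests on $L_5(\Z[\Gamma])$; see also Hillman~\cite{Hillman}.

None of these steps occurs below. We use instead the standard results listed in Section~\ref{sub:tools}. The only one that is specific to $G$ is the $h$-cobordism theorem, which the earlier proofs also need. We do not quote the unknotting theorem for $2$-knots, or the homeomorphism classification of $4$-manifolds with group $\Z$. For $\Gamma=G$ we do quote the existence of manifolds with prescribed form over $\Z[\Z]$, and Section~\ref{sec:realise} recalls why this requires no $L$-theory of $\Z[\Z]$.

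The definition of $Q$ is borrowed from the algebraic splitting theorems of Novikov~\cite{Novikov} and Ranicki~\cite{RanickiII,RanickiIII}, where it gives the map from an odd $L$-group of a Laurent extension to an even $L$-group of the base ring. Induction along a hypersurface is likewise classical~\cite{Shaneson}. What appears to be new is the use of $Q$ to write down the filling itself. The passage from an $s$-cobordism to an isotopy, and the reduction of Theorem~\ref{thm:lagrangian} to Theorem~\ref{thm:main}, follow~\cite{CP}.

\subsection*{Organisation}
Section~\ref{sec:filling} proves Theorem~\ref{thm:filling}, and Section~\ref{sec:discs} deduces Theorems~\ref{thm:main} and~\ref{thm:lagrangian}. The last two sections are supplements. Section~\ref{sec:char} recovers the characterisation of $G$-homotopy ribbon discs from~\cite{CP}, and Section~\ref{sec:realise} discusses the realisation of forms.

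\subsection*{Conventions}
Manifolds are topological and oriented, and are compact unless they are covering spaces. We identify $\pi_2(N)$ with the left $\Z[\pi_1(N)]$-module $H_2(\wt N)$, and give it the form $\lambda(x,y)=\sum_g(x\cdot gy)g$. This form is \emph{even} if $x\cdot x$ is always even. The ring $\Lambda:=\Z[\Gamma]$ is a twisted Laurent extension of a commutative domain. It is therefore an Ore domain, and ranks are taken over its skew field of fractions. Slice discs for $K$ are given tubular neighbourhoods $D^2\times D^2$ extending one fixed zero-framed tubular neighbourhood of $K$~\cite[Section 9.3]{FQ}.

\section{Constructing aspherical fillings}\label{sec:filling}

In this section we prove Theorem~\ref{thm:filling}. The argument is to be read first for $(\Gamma,\rho)=(\Z,1)$ and then for $(\Gamma,\rho)=(G,\Z)$.

\subsection{The tools}\label{sub:tools}

We rely on the following published results.
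\begin{enumerate}
\item[(A)] Closed spin $4$-manifolds with group $\Gamma$ and equal Euler characteristics that agree in $\Omega_4^{\TS}(B\Gamma)$ become homeomorphic after connected sum with $k$ copies of $S^2\times S^2$, for some $k$; see~\cite[Theorem C]{Kreck} and~\cite[Section 4]{HKT}. This is a handle argument with no obstruction group.
\item[(B)] Suppose that a $4$-manifold has group $1$ or $\Z$ and even form, and that classes $f_i,g_i\in\pi_2$ satisfy $\lambda(f_i,f_j)=0$ and $\lambda(f_i,g_j)=\delta_{ij}$. Then the $f_i$ are represented by disjoint framed embedded spheres, surgery on which preserves $\pi_1$; see~\cite[Section 5.1]{FQ} and~\cite[Theorem B]{PRT}.
\item[(C)] A homotopy $4$-sphere is homeomorphic to $S^4$~\cite{Freedman}.
\item[(D)] For $\rho=1$ or $\Z$, every nonsingular even hermitian form on a finitely generated free $\Z[\rho]$-module is the form of a closed $4$-manifold with group $\rho$; see~\cite{Freedman} and~\cite[Theorem 10.7A]{FQ}.
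\item[(E)] Finitely generated projective $\Z[\Z]$-modules are free~\cite{Swan}.
\item[(F)] A $5$-dimensional $h$-cobordism rel.\ boundary with group $\Gamma$ is a product rel.\ boundary. This is~\cite[Theorem 7.1A]{FQ}, since $\Gamma$ is solvable and $\operatorname{Wh}(\Gamma)=0$~\cite{Waldhausen}.
\end{enumerate}

We begin with two short lemmas.

\begin{lemma}\label{lem:duality}
Let $N$ be a $4$-manifold with group $\Gamma$ and connected nonempty boundary, such that $\pi_1(\partial N)\to\pi_1(N)$ is onto. Then $\pi_2(N)$ is $\Lambda$-torsion free. If in addition $\chi(N)=0$, then $N$ is aspherical.
\end{lemma}

\begin{proof}
The pair $(N,\partial N)$ is $1$-connected. By duality, $H_i(\wt N)=0$ for $i\geq3$, and $\pi_2(N)$ is conjugate to the torsion free module $\Hom_\Lambda(H_2(N,\partial N;\Lambda),\Lambda)$. Since $H_0(\wt N)$ and $H_1(\wt N)$ have rank zero, $\pi_2(N)$ has rank $\chi(N)$. So it vanishes if $\chi(N)=0$, and then $\wt N$ is contractible.
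\end{proof}

\begin{lemma}\label{lem:fill}
Let $\rho$ be $1$ or $\Z$, and in the second case assume Theorem~\ref{thm:filling} for the group $\Z$. Let $Y$ be a closed $4$-manifold with group $\rho$ such that $\pi_2(Y)$ is free of rank $2n$, with nonsingular even form. Suppose that $f_1,\dots,f_n$ are part of a basis and that $\lambda(f_i,f_j)=0$ for all $i,j$. Then $Y=\partial B$, where $\pi_1(Y)\to\pi_1(B)$ is an isomorphism, and $\pi_2(Y)\to\pi_2(B)$ is onto and kills the $f_i$.
\end{lemma}

\begin{proof}
By nonsingularity the $f_i$ have algebraic duals, so (B) allows us to attach $3$-handles to $Y\times[0,1]$ along them. The new boundary component $Y'$ has group $\rho$, and $\chi(Y')=\chi(Y)-2n$ equals $2$ if $\rho=1$ and $0$ if $\rho=\Z$. Thus $Y'$ has an aspherical filling, by (C) or by assumption. Attach it to obtain $B$. All the pieces have group $\rho$, and the assertion on $\pi_2$ follows from the Mayer--Vietoris sequence of their universal covers.
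\end{proof}

\subsection{The stable homeomorphism type}

Set $T:=D^4$ if $\Gamma=\Z$ and $T:=S^1\times D^3$ if $\Gamma=G$, so that $\pi_1(T)=\rho$. Choose a smooth orientation-preserving embedding $\varepsilon\colon T\to\Int T$ that induces $g\mapsto g^2$ on $\rho$, and define
\[ C_0:=T\setminus\Int\varepsilon(T),\qquad X_0:=C_0/\big(x\sim\varepsilon(x)\text{ for }x\in\partial T\big). \]
Then $\chi(X_0)=0$ and $\pi_1(C_0)=\rho$, and $\pi_1(X_0)$ is the HNN extension $\Gamma$, with stable letter $a$.

When $T=S^1\times D^3$, we call the spheres $\{\mathrm{pt}\}\times S^2$ in $\partial T$ and $\varepsilon(\partial T)$ \emph{boundary spheres}; when $T=D^4$ there are none. Since $\wt T$ is contractible, the Mayer--Vietoris sequence shows that the boundary spheres generate the module $\pi_2(C_0)$. They also generate $\pi_2(X_0)$, because $\wt X_0$ is a tree of copies of $\wt C_0$ glued along simply connected hypersurfaces. In particular $\lambda$ vanishes on $\pi_2(X_0)$.

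\begin{lemma}\label{lem:stable}
If $X$ is as in Theorem~\ref{thm:filling}, then for some $k$ the manifold $X\# k(S^2\times S^2)$ is homeomorphic to $X_k:=X_0\# k(S^2\times S^2)$.
\end{lemma}

\begin{proof}
Both $X$ and $X_0$ have the homology of $S^1\times S^3$, so they are spin. As $B\Gamma$ is a homology circle and $\Omega_3^{\TS}=0$, we have $\Omega_4^{\TS}(B\Gamma)=\Omega_4^{\TS}$. Spin surgery on a loop representing the normal generator $a$ turns either manifold into a homotopy sphere. Both are therefore null-bordant by (C), and (A) applies.
\end{proof}

Form the connected sum $X_k$ along a single ball in $\Int C_0$, with the basepoint on the boundary of this ball, and set $C:=C_0\# k(S^2\times S^2)$. We have
\[\pi_2(X_k)=\pi_2(X_0)\oplus F,\]
where $F$ is the free $\Lambda$-module on the standard hyperbolic basis $e=(e_1,\dots,e_{2k})$. The projection to $F$ preserves $\lambda$.

The copies of $S^2\times S^2$ that were added to $X$ give a second family of spheres in $X_k$. Let $e'_1,\dots,e'_k\in F$ be the projections of the spheres $S^2\times\{\mathrm{pt}\}$, and $e'_{k+1},\dots,e'_{2k}$ those of the spheres $\{\mathrm{pt}\}\times S^2$. The tuple $e'$ also has the standard hyperbolic Gram matrix. It thus spans a free summand of rank $2k$, whose complement is torsion free of rank zero. Hence $e'$ is a second basis of $F$. By changing basing paths, we are free to multiply $e'$ by any power of $a$.

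\subsection{Comparing the two bases}

The commutator subgroup of $\Gamma$ is the increasing union $\Gamma^{(1)}=\bigcup_n a^{-n}\rho a^n$. Set $R:=\Z[\Gamma^{(1)}]$, so that $\Lambda=\bigoplus_{i\in\Z}a^iR$, and let $\lambda_R$ be the component of $\lambda$ in $R$. This is an even hermitian form on the $R$-module $F$, and
\begin{equation}\label{eq:twist}
\lambda_R(ax,ay)=a\lambda_R(x,y)a^{-1}.
\end{equation}
In this subsection, orthogonality refers to $\lambda_R$. Let $H$ and $H'$ be the $R$-spans of $e$ and $e'$. We obtain two orthogonal decompositions into nonsingular pieces,
\[F=\bigoplus_{i\in\Z}a^iH=\bigoplus_{i\in\Z}a^iH'.\]
The next lemma contains all the algebra that we need.

\begin{lemma}\label{lem:algebra}
After multiplying $e'$ by a power of $a$, there is a finitely generated free $R$-submodule $Q\subset F$, on which $\lambda_R$ is nonsingular, with the following properties.
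\begin{enumerate}
\item $H\perp aQ=Q\perp H'$. We denote this submodule of $F$ by $E$.
\item If an additive map $\delta$ from $E$ to a $\Lambda$-module vanishes on $H$ and satisfies $\delta(ax)=a\delta(x)$ for all $x\in Q$, then $\delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $F_+:=\bigoplus_{i\geq0}a^iH$ and $F'_+:=\bigoplus_{i\geq0}a^iH'$. Multiply $e'$ by a power of $a$ so that $F'_+\subset F_+$, and define
\[Q:=F_+\cap\bigoplus_{i<0}a^iH',\qquad\text{so that}\qquad F_+=Q\perp F'_+.\]
For large $m$ we have $a^mF_+\subset F'_+$. Then $Q$ is orthogonal to $a^mF_+$, so it is contained in $\bigoplus_{0\leq i<m}a^iH$, and is an orthogonal summand thereof. Hence $Q$ is nonsingular, finitely generated and projective. It is free by (E), since $R$ is either $\Z$ or an increasing union of copies of $\Z[\Z]$.

We now decompose $F_+$ in two ways:
\[ H\perp aQ\perp aF'_+=H\perp aF_+=F_+=Q\perp F'_+=Q\perp H'\perp aF'_+. \]
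Taking the orthogonal complement of $aF'_+$ in $F_+$ gives (1).

For (2), write $x\in E$ as $x=h+ax_1$ with $h\in H$ and $x_1\in Q\subset E$. Then $\delta(x)=a\delta(x_1)$. As an element of $F_+=\bigoplus_{i\geq0}a^iH$, either $x_1$ is zero or it has lower top degree than $x$. So $\delta(x)=0$ by induction.
\end{proof}

Choose a basis $q=(q_1,\dots,q_r)$ of $Q$. Consider its Gram matrix, the matrix relating the bases $(e,aq)$ and $(q,e')$ of $E$, and the inverses of these two matrices. \emph{We may assume that all their entries lie in $\Z[\rho]$.} Indeed, they lie in $\Z[a^{-n}\rho a^n]$ for some $n$. Dragging the connected sum ball $n$ times around the loop $a$, in the appropriate direction, gives a homeomorphism of $X_0$ that fixes this ball pointwise and induces $g\mapsto a^{-n}ga^n$ on $\Gamma$. Cut $X_0$ along the image of $\partial T$ under this homeomorphism instead of along $\partial T$. This replaces $\rho$ by $a^{-n}\rho a^n$, and changes none of $a$, $e$, $e'$ and $q$.

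Consequently $(e,aq)$ and $(q,e')$ are bases of the same $\Z[\rho]$-module $E_0\subset E$. On $E_0$, and on the $\Z[\rho]$-span of $q$, the form $\lambda_R$ is $\Z[\rho]$-valued, even and nonsingular.

\subsection{The proof of Theorem~\ref{thm:filling}}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
We first cap off $C$. By (D), there is a closed $4$-manifold $\wh V$ with group $\rho$ such that $\pi_2(\wh V)$ has a basis $v=(v_1,\dots,v_r)$ with
\[\lambda(v_i,v_j)=-\lambda_R(q_i,q_j).\]
Embed $T$ in $\wh V$, preserving orientations and inducing the identity on $\rho$, and set $V:=\wh V\setminus\Int T$. Then $\pi_1(V)=\rho$. If $\rho=\Z$, the class of the boundary sphere in $\pi_2(V)$ is fixed by $\rho$, so it vanishes by Lemma~\ref{lem:duality}. In both cases it follows that $\pi_2(V)=\pi_2(\wh V)$.

Let $V'$ be a copy of $V$ with the opposite orientation, and form the closed manifold
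\[ Y:=V'\cup_{\varepsilon(\partial T)}C\cup_{\partial T}V, \]
where $V'$ is attached using $\varepsilon$. It has group $\rho$. The boundary spheres generate $\pi_2(C_0)$ and die in $V$ and $V'$. The Mayer--Vietoris sequence of $\wt Y$ therefore shows that $\pi_2(Y)$ is free on $e$, $v$ and the copy $v'$ of $v$, and these three families are mutually orthogonal. To specify the lifts, note that $\wt C\subset\wt X_k$ has one boundary component $\partial\wt T$ lying over $\partial T\subset C$, and that $a\partial\wt T$ is one of the components lying over $\varepsilon(\partial T)$. We take $v$ and $v'$ in the copies of $\wt V$ attached along $\partial\wt T$ and $a\partial\wt T$ respectively.

The inclusion $V'\subset Y$ induces $g\mapsto aga^{-1}$ on $\rho$, so by~\eqref{eq:twist} the tuples $v'$ and $aq$ have the same Gram matrix. Identifying $v'_j$ with $aq_j$, we obtain
\[\pi_2(Y)=E_0\perp\pi_2(V).\]
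Now use the other basis $(q,e')$ of $E_0$. The classes
\begin{equation}\label{eq:lagrangian}
q_1-v_1,\ \dots,\ q_r-v_r,\quad e'_1,\ \dots,\ e'_k
\end{equation}
are half of a basis of $\pi_2(Y)$, and $\lambda$ vanishes on their span. Lemma~\ref{lem:fill} provides a $5$-manifold $B$ with boundary $Y$ in which they die.

Glue $V'\subset\partial B$ to $V\subset\partial B$ by the identity. The result is a $5$-manifold $W_0$ whose boundary is $C$ with its two boundary components identified by $\varepsilon$, that is
\[\partial W_0=X_k\cong X\# k(S^2\times S^2).\]
Attach $3$-handles to $W_0$ along the $k$ spheres $\{\mathrm{pt}\}\times S^2$ of the right hand side. This gives a manifold $W$ with $\partial W=X$.

By van Kampen's theorem, $\pi_1(X_k)$ and $\pi_1(W_0)$ are the same HNN extension of $\rho$. It follows that $\pi_1(X)\to\pi_1(W)$ is an isomorphism.

\begin{claim}
We have $\pi_2(W)=0$.
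\end{claim}

The cover $\wt W_0$ is a tree of copies of $\wt B$ glued along copies of the simply connected space $\wt V$. So the $\Lambda$-module $\pi_2(W)$ is generated by the image of $\pi_2(B)$, and hence by the image of the natural map $\varphi\colon\pi_2(Y)\to\pi_2(W)$. We must show that $\varphi=0$. The choice of $B$ and the gluing of $V'$ to $V$ give, respectively,
\begin{equation}\label{eq:relations}
\varphi(q_j)=\varphi(v_j)\qquad\text{and}\qquad\varphi(aq_j)=\varphi(v'_j)=a\varphi(v_j).
\end{equation}
Extend $\varphi|_{E_0}$ to an $R$-linear map $\varphi\colon E\to\pi_2(W)$. By~\eqref{eq:relations}, it satisfies $\varphi(ax)=a\varphi(x)$ for all $x\in Q$.

The map $\pi_2(X_k)\to\pi_2(W)$ kills the boundary spheres, so it factors through a $\Lambda$-linear map $\psi\colon F\to\pi_2(W)$. The spheres $e_i$ lie in $C$, which is common to $Y$ and $X_k$, so $\varphi$ and $\psi$ agree on $H$. Applying Lemma~\ref{lem:algebra}~(2) to $\delta=\varphi-\psi$, we see that they agree on all of $E$.

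For $i\leq k$ we deduce from~\eqref{eq:lagrangian} that $\psi(e'_i)=\varphi(e'_i)=0$. For $i>k$ we have $\psi(e'_i)=0$ because of the $3$-handles. Since $e'$ is a basis of $F$, we get $\psi=0$. Thus $\varphi$ vanishes on $E_0$, and by~\eqref{eq:relations} also on the $v_j$. This proves the claim.

By the claim, the pair $(W,X)$ is $2$-connected. Duality gives $H_i(\wt W)\cong H^{5-i}(W,X;\Lambda)=0$ for $i\geq3$. Hence $\wt W$ is contractible, and $W$ is an aspherical filling of $X$.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:lagrangian}}\label{sec:discs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_1$ and $D_2$ be compatible. Their exteriors are homology circles, so they are aspherical by Lemma~\ref{lem:duality}. The closed manifold
\[X:=N_{D_1}\cup(M_K\times[0,1])\cup-N_{D_2}\]
has $\chi(X)=0$. As $\iota_{D_1}$ and $\iota_{D_2}$ are surjections with the same kernel, both maps $\pi_1(N_{D_i})\to\pi_1(X)$ are isomorphisms. Let $W$ be the aspherical filling of $X$ given by Theorem~\ref{thm:filling}. Each inclusion $N_{D_i}\subset W$ is a $\pi_1$-isomorphism of aspherical manifolds, so $W$ is an $h$-cobordism rel.\ boundary.

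By (F), the identity of $M_K$ extends to a homeomorphism $N_{D_1}\to N_{D_2}$. Extend it over the tubular neighbourhoods by the identity of $D^2\times D^2$. The resulting homeomorphism of $D^4$ fixes $S^3$ pointwise and takes $D_1$ to $D_2$. By the Alexander trick, it is isotopic to the identity rel.\ boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
Write $\pi:=\pi_1(M_K)$, and let $D$ be $\Gamma$-homotopy ribbon. Since $\iota_D$ is an isomorphism on abelianisations, its kernel lies in $\pi^{(1)}$. Since $\Gamma^{(1)}$ is abelian, the restriction of $\iota_D$ to $\pi^{(1)}$ is the composition
\[\pi^{(1)}\twoheadrightarrow\pi^{(1)}/\pi^{(2)}=H_1(M_K;\LZ)\to H_1(N_D;\LZ)=\Gamma^{(1)}.\]
Thus $\ker\iota_D$ is the preimage of $P_D$ in $\pi^{(1)}$, and for $\Gamma=\Z$ it is all of $\pi^{(1)}$. In both cases the discs in question are compatible, and Theorem~\ref{thm:main} applies.
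\end{proof}

\section{The characterisation of $G$-homotopy ribbon discs}\label{sec:char}

Conway and Powell combine uniqueness with the following existence theorem of Friedl and Teichner~\cite[Theorem 1.3 and Section 3.1]{FT}. If a surjection $\phi\colon\pi_1(M_K)\to G$ satisfies
\begin{equation}\tag{Ext}\label{eq:ext}
\Ext^1_{\Z[G]}(H_1(M_K;\Z[G]),\Z[G])=0,
\end{equation}
then $\ker\phi=\ker\iota_D$ for some $G$-homotopy ribbon disc $D$. For completeness, we recover their statement. Let $\mathcal L$ be the set of submodules $P$ of $\mathcal A:=H_1(M_K;\LZ)$ such that $P$ and $\mathcal A/P$ are isomorphic to $\LZ/(t-2)$ and $\LZ/(2t-1)$, in either order. For $P\in\mathcal L$, factoring out the preimage of $P$ in $\pi_1(M_K)^{(1)}$ gives a surjection $\phi_P\colon\pi_1(M_K)\to\Z\ltimes\mathcal A/P\cong G$.

\begin{theorem}[{\cite[Theorem 1.6]{CP}}]
The assignment $D\mapsto P_D$ is a bijection from the rel.\ boundary isotopy classes of $G$-homotopy ribbon discs for $K$ to the set of $P\in\mathcal L$ for which $\phi_P$ satisfies~\eqref{eq:ext}. The set $\mathcal L$ has at most two elements.
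\end{theorem}

\begin{proof}
By Lemma~\ref{lem:duality}, $N_D$ is homotopy equivalent to the mapping torus of the degree two map of $S^1$. The chain complex of its universal cover is a free resolution $\Lambda\to\Lambda^2\to\Lambda$ of $\Z$. Over $\LZ$, this complex has $H_2=0$ and $H_1\cong H^2\cong\LZ/(p(t))$, where $p(t)$ is $t-2$ or $2t-1$. The exact sequence of $(N_D,M_K)$ and duality give $\mathcal A/P_D\cong\LZ/(p(t))$ and
\[P_D\cong H_2(N_D,M_K;\LZ)\cong\LZ/(p(t^{-1})),\]
so $P_D\in\mathcal L$. In the same way, $H_1(M_K;\Lambda)\cong H_2(N_D,M_K;\Lambda)$ is conjugate to $H^2(G;\Lambda)$. As $G$ has one end, the dual of the above resolution is a free resolution of $H^2(G;\Lambda)$. Dualising again returns the original complex, which is exact in the middle. This proves~\eqref{eq:ext}.

The assignment is therefore well defined. It is injective by Theorem~\ref{thm:lagrangian} and surjective by the theorem of Friedl and Teichner. Finally, if $P\in\mathcal L$, then $\mathcal A\otimes\Q$ is two-dimensional and $t$ acts with eigenvalues $2$ and $\frac12$. Since $\mathcal A/P$ is $\Z$-torsion free, $P$ is the preimage of one of the two eigenlines.
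\end{proof}

\section{Realising forms over $\Z[\Z]$}\label{sec:realise}

The case $\rho=\Z$ of (D) was used for $\Gamma=G$. To show that it conceals no $L$-group computation, we recall how it follows from the simply connected case and Freedman's theorem that Alexander polynomial one knots are $\Z$-homotopy ribbon. Garoufalidis and Teichner~\cite[Appendix A]{GT} prove the latter by one application of the disc embedding theorem. The construction is standard; compare~\cite[Section 4]{FHMT}.

Let $\lambda(c)$ be a nonsingular even hermitian matrix over $\Z[c^{\pm1}]$, and set $\mu(c):=\lambda(c)\perp-\lambda(1)$. After an integral change of basis, $\mu(1)$ is the linking matrix of a split union $L$ of zero-framed Hopf links. Place $L$ in a ball disjoint from an unknot $U$. The difference $\mu(c)-\mu(1)$ is a sum of terms
\[\pm\big((c^m-1)I_{ij}+(c^{-m}-1)I_{ji}\big),\]
where the $I_{ij}$ are the matrix units and $i=j$ is allowed. For each term, create a cancelling pair of clasps between $L_i$ and $L_j$ along two parallel fingers, and pass one finger $|m|$ times across $U$. With suitable signs, this adds the given term to the equivariant linking matrix of $L$ in $S^3\setminus U$. It changes neither the framed isotopy class of $L$ in $S^3$ nor the linking numbers with $U$.

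Viewing $U$ as a dotted circle, we obtain a $4$-manifold with group $\Z$ and form $\mu$. Surgery on $L$ gives $S^3$, in which $U$ becomes a knot $J$, and the boundary of our manifold is $M_J$. The Alexander module of $J$ is $\operatorname{coker}\mu=0$. Capping off with the exterior of a $\Z$-homotopy ribbon disc for $J$, which is a homotopy circle by Lemma~\ref{lem:duality}, gives a closed manifold with group $\Z$ and form $\mu$. Take the connected sum with a simply connected manifold with form $\lambda(1)$, and use (B) to surger away the hyperbolic summand $-\lambda(1)\perp\lambda(1)$. The result realises $\lambda(c)$.

\end{document}
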